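\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,geometry,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\US}{\mathbb{S}^2}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Mob}{\textup{M\"ob}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Conf}{Conf}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}

\title[Transitivity of extensions of the conformal group]{A short proof of multiple transitivity for proper extensions of the conformal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lakatos and Tal proved that a group of orientation preserving $C^1$ diffeomorphisms of the $2$-sphere that strictly contains the M\"obius group is arc $4$-transitive. We give a short proof, by calculus and linear algebra, which yields arc $k$-transitivity for all $k$ at once. As applications, we recover their theorem on positive entropy and show that every such group is uniformly dense among the orientation preserving homeomorphisms.
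\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The orientation preserving homeomorphisms of a closed oriented manifold $M$ form a topological group $\Homeo(M)$ under uniform convergence. A basic problem is to list its closed transitive subgroups, and to decide which of them are \emph{maximal} among proper closed subgroups.

For the circle, a list was suggested by \'E.~Ghys \cite{Ghys} and confirmed by J.~Giblin and V.~Markovic \cite{GM} for groups containing a nonconstant path. One consequence is that the M\"obius group of the circle is maximal. In higher dimensions, F.~Le~Roux \cite{LeRoux} showed that, on a triangulable manifold, the volume preserving elements form a maximal closed subgroup of the identity component of $\Homeo(M)$.

On the sphere $\US$, F.~Kwakkel and F.~A.~Tal \cite{KT} conjectured that the M\"obius group $\Mob(\US)$ is maximal. This group is $3$-transitive but not $4$-transitive. U.~Lakatos and Tal \cite[Theorem A]{LT} proved that any larger group of $C^1$ diffeomorphisms is $4$-transitive, and even \emph{arc} $4$-transitive: the four points can be carried to their targets by an isotopy within the group. Our purpose is to give a short proof of their theorem. The number four plays no role in it.

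\begin{thma}
Let $G$ be a group with $\Mob(\US)\subsetneq G\subset\Diff^1(\US)$. Then the identity component $G_0$ of $G$ is arc $k$-transitive for every $k\geq 1$. In particular, $G$ is $k$-transitive for every $k$.
\end{thma}

The proof for $k=4$ in \cite{LT} is dynamical. It combines cone estimates near a saddle, the stable manifold theorem, an infinite concatenation of isotopies and a separation argument in the plane. We work instead with the initial velocities of isotopies, which form a vector space. The theorem is then reduced to the linear independence of the $k$ functions $w\mapsto (p_j-w)^2/(\bar p_j-\bar w)$, where $p_1,\dots,p_k\in\CC$ are distinct. Besides elementary calculus, we use only the inverse function theorem and the fact that the holomorphic automorphisms of the sphere are M\"obius transformations.

We add two applications, neither of which is needed for Theorem~A. The first contains the entropy theorem \cite[Theorem B]{LT}.

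\begin{thmb}
Let $G$ be as in Theorem A and let $P\subset\US$ be finite. Every element of $\Homeo(\US)$ fixing $P$ pointwise is isotopic, relative to $P$, to an element of $G_0$. In particular, some $f\in G_0$ fixes four points, is isotopic to a pseudo-Anosov map relative to them, and has positive topological entropy.
\end{thmb}

The second answers the maximality question in the form stated in \cite{LT}, that is, for groups of diffeomorphisms. It says nothing about extensions of $\Mob(\US)$ by arbitrary homeomorphisms.

\begin{thmc}
Let $G$ be as in Theorem A. Then $G_0$ is dense in $\Homeo(\US)$.
\end{thmc}

For groups of $C^\infty$ diffeomorphisms, density is due to A.~M.~Lukatskii \cite{Luk}, who proved that the conformal group is a maximal closed subgroup of $\Diff^\infty_0(\mathbb{S}^n)$; see also the account in \cite{KM}. His proof goes through the representation theory of the Lie algebra of polynomial vector fields. Our vector fields are merely continuous, and we use neither brackets nor representations.

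Several of our ingredients are borrowed. Conjugating the rotations by a nonconformal map is also the first move in \cite{LT}. Zooming in with M\"obius maps at a point of differentiability is familiar from rigidity theory \cite{Tukia}. The passage from spanning vector fields to open orbits is the easy case of the orbit theorem \cite{Sussmann}, and is applied to $k$-transitivity in \cite{MV} and to the control of finite sets of points in \cite{CLT}. Finally, J.~Cheng, Q.~Li, T.~Lin and Z.~Shen \cite{CLLS} proved an analogue of Theorem~A for families of vector fields on $\RR^d$ that are invariant under independent affine changes of the variable and linear changes of the value. As they do, we turn a failure of interpolation into an identity in a translation parameter.

\subsection{Preliminaries}

We identify $\US$ with $\CC\cup\{\infty\}$, so that a vector field is written over $\CC$ as a complex valued function. As in \cite{LT}, $\Diff^1(\US)$ consists of the \emph{orientation preserving} $C^1$ diffeomorphisms. From now on, $G$ is a fixed group as in Theorem~A. It is not assumed to be closed.

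Let $\Conf_k$ be the space of $k$-tuples $p=(p_1,\dots,p_k)$ of distinct points of $\US$, on which homeomorphisms act coordinatewise. It is a connected $2k$-manifold, being the complement in $(\US)^k$ of finitely many closed submanifolds of codimension two.

\begin{defi}
An \emph{$\mathcal{I}H$-isotopy}, for a subgroup $H\subset\Homeo(\US)$, is a continuous path $(f_t)$ in $H$ with $f_0=\id$. The group $H$ is \emph{arc $k$-transitive} if for all $p,q\in\Conf_k$ some $\mathcal{I}H$-isotopy $(f_t)_{t\in[0,1]}$ satisfies $f_1(p)=q$.
\end{defi}

\begin{defi}
An $\mathcal{I}G$-isotopy $(f_t)_{t\in\RR}$ is \emph{regular} if $(t,z)\mapsto f_t(z)$ is of class $C^1$ on $\RR\times\US$. Its \emph{velocity} is the continuous vector field $z\mapsto\partial_t f_t(z)|_{t=0}$. We write $\VV$ for the set of velocities of regular isotopies.
\end{defi}

A regular isotopy is a continuous path for both the uniform and the $C^1$ topology. It therefore lies in $G_0$, whichever of the two is used to define that component.

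\subsection{Paper outline}

In Section~\ref{sec:ext} we find a field in $\VV$ whose linear part at the origin is a nonzero multiple of $\bar z$. In Section~\ref{sec:int} we deduce that $k$ distinct points can be given arbitrary velocities. Theorems~A and~B follow in Section~\ref{sec:conc}, and Theorem~C is proved in Section~\ref{sec:max}.

\section{Velocities in extensions of M\"obius}\label{sec:ext}

\begin{lemma}\label{lem:space}
The set $\VV$ is a real vector space. It contains the field $z\mapsto az$ for every $a\in\CC$. If $X\in\VV$ and $h\in G$, it contains the pullback
\[
h^*X(z)=\D h(z)^{-1}X(h(z)).
\]
\end{lemma}

\begin{proof}
Let $(f_t)$ and $(\tilde f_t)$ be regular isotopies with velocities $X$ and $\tilde X$, and let $c\in\RR$. The isotopies $f_{ct}\circ\tilde f_t$, $z\mapsto e^{at}z$ and $h^{-1}\circ f_t\circ h$ are regular. By the chain rule, their velocities are $cX+\tilde X$, $az$ and $h^*X$.
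\end{proof}

\begin{lemma}\label{lem:zbar}
There are $Y\in\VV$ and $b\in\CC\setminus\{0\}$ such that $Y(z)=b\bar z+o(|z|)$ as $z\to0$.
\end{lemma}

\begin{proof}
Take $g\in G\setminus\Mob(\US)$. It is not holomorphic, so its differential fails to be complex linear at some point. Composing on both sides with M\"obius maps, we may assume that this point is $0$ and that $g(0)=0$. Put $A=\D g(0)$. Then
\[
Az=\alpha z+\beta\bar z,\qquad A^{-1}z=\frac{\bar\alpha z-\beta\bar z}{\Delta},\qquad \Delta=|\alpha|^2-|\beta|^2 .
\]
Here $\beta\neq0$, and $\Delta>0$ because $g$ preserves orientation, so $\alpha\neq0$ as well. Let $X(z)=iz$. Since $g(z)=Az+o(|z|)$ and $\D g$ is continuous,
\[
g^*X(z)=A^{-1}(iAz)+o(|z|)
=\frac{i(|\alpha|^2+|\beta|^2)}{\Delta}\,z+\frac{2i\bar\alpha\beta}{\Delta}\,\bar z+o(|z|).
\]
By Lemma~\ref{lem:space}, both $g^*X$ and the first term on the right belong to $\VV$. Take $Y$ to be their difference.
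\end{proof}

\section{An Interpolation Lemma}\label{sec:int}

We now pull $Y$ back by M\"obius maps that send the given points close to the origin. The limit is taken in a finite dimensional space, where every subspace is closed. This is why no closure assumption on $G$ is needed.

\begin{lemma}[The Interpolation Lemma]\label{lem:int}
For every $p\in\Conf_k$, the evaluation map
\[
\VV\to T_p\Conf_k,\qquad X\mapsto\bigl(X(p_1),\dots,X(p_k)\bigr),
\]
is onto.
\end{lemma}

\begin{proof}
As $\VV$ is M\"obius invariant, we may assume that every $p_j$ lies in $\CC$. The image of the evaluation map is then a real subspace $E\subset\CC^k$.

Fix $w\in\CC\setminus\{p_1,\dots,p_k\}$ and $\theta\in\RR$. For $r>0$, consider the M\"obius map $M_r(z)=re^{i\theta}/(z-w)$. By Lemma~\ref{lem:zbar}, for each $z\in\CC\setminus\{w\}$,
\begin{equation}\label{eq:limit}
M_r^*Y(z)=-\frac{(z-w)^2}{re^{i\theta}}\;Y\!\left(\frac{re^{i\theta}}{z-w}\right)
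\longrightarrow -b\,e^{-2i\theta}\,\frac{(z-w)^2}{\bar z-\bar w}
\qquad\text{as } r\to0 .
\end{equation}
Now $M_r^*Y\in\VV$, the subspace $E$ is closed, $b\neq0$ and $\theta$ is arbitrary. Hence $E$ contains every \emph{complex} multiple of
\[
u(w)=\left(\frac{(p_1-w)^2}{\bar p_1-\bar w},\dots,\frac{(p_k-w)^2}{\bar p_k-\bar w}\right).
\]
So it suffices to show that the vectors $u(w)$ span $\CC^k$ over $\CC$. Suppose that a complex linear form vanishes on all of them:
\[
\sum_{j=1}^k a_j\,\frac{(p_j-w)^2}{\bar p_j-\bar w}=0\qquad\text{for all } w\in\CC\setminus\{p_1,\dots,p_k\}.
\]
Apply twice the Wirtinger derivative $\partial/\partial w$, which annihilates the antiholomorphic functions $1/(\bar p_j-\bar w)$. This gives
\[
\sum_{j=1}^k\frac{2a_j}{\bar p_j-\bar w}=0 .
\]
As $w\to p_j$, all terms other than the $j$-th stay bounded. Thus $a_j=0$ for every $j$.
\end{proof}

\section{Conclusions}\label{sec:conc}

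\subsection{Proof of Theorem A}

For $p,q\in\Conf_k$, write $p\sim q$ if $f_1(p)=q$ for some regular isotopy $(f_t)$. This is an equivalence relation, because $f_{1-t}\circ f_1^{-1}$ and $\tilde f_t\circ f_t$ are regular isotopies whenever $f_t$ and $\tilde f_t$ are.

Fix $p$. By the Interpolation Lemma, there are regular isotopies $f^1,\dots,f^{2k}$ whose velocities, evaluated at $p$, form a real basis of $T_p\Conf_k$. For $s\in\RR^{2k}$, set
\begin{equation}\label{eq:chart}
F_s=f^1_{s_1}\circ\dots\circ f^{2k}_{s_{2k}},\qquad \Phi(s)=F_s(p).
\end{equation}
The map $\Phi\colon\RR^{2k}\to\Conf_k$ is of class $C^1$, it sends $0$ to $p$, and its partial derivatives at $0$ are the vectors of that basis. By the inverse function theorem, its image contains a neighbourhood of $p$. Moreover $p\sim\Phi(s)$ for every $s$, through the regular isotopy $t\mapsto F_{ts}$.

Every equivalence class is therefore open. Since $\Conf_k$ is connected, there is only one class. Regular isotopies lie in $G_0$, so $G_0$ is arc $k$-transitive. \qed

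\subsection{Proof of Theorem B}

In \eqref{eq:chart}, take a local inverse of $\Phi$ and put $\sigma(q)=F_{\Phi^{-1}(q)}$. We see that $\Conf_k$ is covered by open sets $U$, each carrying a continuous map $\sigma\colon U\to G_0$ such that $\sigma(q')\circ\sigma(q)^{-1}$ sends $q$ to $q'$ for all $q,q'\in U$.

Enumerate $P$ as $p\in\Conf_k$, and let $\varphi\in\Homeo(\US)$ fix $p$. Since $\Homeo(\US)$ is path connected \cite{Kneser}, there is an isotopy $(\varphi_t)_{t\in[0,1]}$ from $\id$ to $\varphi$. Let $\gamma(t)=\varphi_t(p)$. Choose $0=t_0<\dots<t_n=1$ so that each $\gamma([t_j,t_{j+1}])$ lies in one of the sets $U$, and call its map $\sigma_j$. Starting from $g_0=\id$, define successively
\[
g_t=\sigma_j(\gamma(t))\circ\sigma_j(\gamma(t_j))^{-1}\circ g_{t_j}\qquad(t_j\leq t\leq t_{j+1}).
\]
This is a path in $G_0$ with $g_t(p)=\varphi_t(p)$. Hence $\varphi\circ\varphi_t^{-1}\circ g_t$ is an isotopy relative to $P$ from $\varphi$ to $g_1\in G_0$, which proves the first assertion.

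For the second, view $\US$ as the quotient of the torus $\RR^2/\mathbb{Z}^2$ by $\pm\id$, and let $P$ be the set of four branch values. The hyperbolic matrix $L=\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$ is congruent to the identity modulo $2$, so it induces a pseudo-Anosov map fixing $P$ pointwise. Let $f\in G_0$ be isotopic to this map relative to $P$. Lifting the isotopy gives a lift $\tilde f$ of $f$ to the torus that is isotopic to $L$. The entropy of a continuous self-map of a compact manifold is at least the logarithm of its spectral radius on first homology \cite{Manning}, and finite-to-one factor maps between compact metric spaces preserve entropy \cite[Theorem 17]{Bowen}. Therefore $h_{\mathrm{top}}(f)=h_{\mathrm{top}}(\tilde f)\geq\log(3+2\sqrt2)>0$. \qed

\section{Maximality of the conformal group among groups of diffeomorphisms}\label{sec:max}

Theorem~C comes from a uniform version of the Interpolation Lemma. Give $\US$ the round metric $|dz|/(1+|z|^2)$, and let $d_\infty$ be the associated uniform distance between maps. The continuous vector fields on $\US$ form a Banach space with norm $\|X\|=\sup_{z\in\CC}|X(z)|/(1+|z|^2)$. Let $\overline{\VV}$ be the closure of $\VV$ in it.

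\begin{lemma}\label{lem:dense}
Every smooth vector field on $\US$ belongs to $\overline{\VV}$.
\end{lemma}

\begin{proof}
For $w\in\CC$, let $K_w(z)=(z-w)^2/(\bar z-\bar w)$. Extended by zero at $w$ and at $\infty$, this is a continuous vector field on $\US$. It depends continuously on $w$ in norm, since $z^2/\bar z$ is a Lipschitz function.

The field $Y$ of Lemma~\ref{lem:zbar} has finite norm. So for each $\varepsilon>0$ there is $C$ such that $|Y(z)-b\bar z|\leq\varepsilon|z|+C|z|^2$ on all of $\CC$. In \eqref{eq:limit}, this yields
\[
\bigl|M_r^*Y(z)+be^{-2i\theta}K_w(z)\bigr|\leq\varepsilon|z-w|+Cr .
\]
Hence that limit holds in norm, and $\overline{\VV}$ contains every complex multiple of $K_w$.

Let $Z$ be a smooth field with compact support in $\CC$, and write $\partial=\partial/\partial w$. We have $\partial^2K_w(z)=2/(\bar z-\bar w)$ for $w\neq z$. The complex conjugate of the Cauchy--Pompeiu formula and two integrations by parts give
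\[
Z(z)=\frac1\pi\int_\CC\frac{\partial Z(w)}{\bar z-\bar w}\,dm(w)
=\frac1{2\pi}\int_\CC\partial^3Z(w)\,K_w(z)\,dm(w),
\]
where $m$ is Lebesgue measure. No boundary term arises at $w=z$, because $K_w(z)$ and $\partial K_w(z)$ are bounded near that point. The function $w\mapsto\partial^3Z(w)K_w$ is continuous and compactly supported, with values in $\overline{\VV}$, so $Z\in\overline{\VV}$. The general case follows by a partition of unity, since $\overline{\VV}$ is invariant under the isometry $z\mapsto1/z$.
\end{proof}

\subsection{Proof of Theorem C}

Let $Z$ be a smooth vector field with flow $(\varphi_t)$, and let $\Lambda$ be a common Lipschitz constant for the maps $\varphi_t$, $0\leq t\leq1$. Given $\varepsilon>0$, Lemma~\ref{lem:dense} provides a regular isotopy $(f_t)$ whose velocity is within $\varepsilon$ of $Z$. Both families are $C^1$ in $(t,z)$ and the sphere is compact, so $d_\infty(f_{1/n},\varphi_{1/n})\leq2\varepsilon/n$ for large $n$. Consecutive terms of the sequence
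\[
\varphi_{1-j/n}\circ(f_{1/n})^j,\qquad j=0,\dots,n,
\]
are then at distance at most $2\Lambda\varepsilon/n$. Hence $d_\infty\bigl(\varphi_1,(f_{1/n})^n\bigr)\leq2\Lambda\varepsilon$, and $\varphi_1$ lies in the closure of $G_0$, which is a group.

The time-one maps of smooth flows generate a nontrivial normal subgroup of the group $\Diff^\infty(\US)$ of orientation preserving smooth diffeomorphisms. That group is connected \cite{Smale}, hence simple \cite{Thurston}, and it is dense in $\Homeo(\US)$ \cite{Munkres}. So the closure of $G_0$ is $\Homeo(\US)$. \qed

\end{document}
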